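\documentclass[12pt]{amsart}

\usepackage{amsmath, amsthm, amssymb, hyperref}
\usepackage[shortalphabetic]{amsrefs}
\usepackage[margin=3cm]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}

\theoremstyle{remark}
\newtheorem*{rmk}{Remark}

\newcommand{\IP}[2]{\left<#1,#2\right>}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Sp}{\mathbb{S}}
\newcommand{\SK}{\mathcal{K}}
\newcommand{\vn}[1]{\lVert#1\rVert}
\newcommand{\kav}{\overline{k}}

\begin{document}

\title{A short proof of convergence for the ideal curve flow}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Andrews, McCoy, Wheeler and Wheeler on
the $L^2$-gradient flow of $E=\frac12\int k_s^2\,ds$ for closed planar curves:
solutions exist for all time, they converge exponentially to multiply-covered
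circles if their length $L$ is bounded, and $L$ is bounded if $L^3E$ is
initially small. Testing one identity against two functions replaces the
perturbative analysis near circles, and shows that $|(L^{-3})'|\le-\frac12E'$
along every solution. The smallness condition becomes $L^3E<2$, whatever the
turning number.
\end{abstract}
\maketitle

\section{Overview}

The \emph{ideal energy} of a smooth closed immersed curve
$\gamma:\Sp\rightarrow\R^2$, with arclength $s$, unit normal $\nu$ and
curvature $k$, is
\[
	E[\gamma] = \frac12\int_\gamma k_s^2\,ds\,.
\]
Its $L^2$-gradient flow, the \emph{ideal curve flow}, is the sixth order
equation
\begin{equation}
\label{EQflow}
	\partial_t\gamma = \SK\nu\,,\qquad
	\SK = k_{s^4} + k^2k_{ss} - \frac12kk_s^2\,.
\end{equation}
Andrews, McCoy, Wheeler and Wheeler \cite{AMWW} proved that solutions never
become singular, that they converge to multiply-covered circles when the length
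$L$ stays bounded, and that this is the case when $L^3E$ is initially small.
The hypothesis on length cannot be dropped, as the self-similar expanders of
Andrews and Wheeler \cite{AW} show. Our purpose is to give a short proof of all
three statements.

The main difficulties are to prove a gradient inequality
$E\le CL^6\vn{\SK}_2^2$ and to control the length. In \cite{AMWW} the
inequality is obtained for small $L^3E$, by linearising $\SK$ at a circle,
expanding in Fourier series, treating the resonant modes separately and
estimating the nonlinear remainder. A continuity argument then preserves
smallness, the two bounds on length are derived in turn, and a solution of
bounded length is shown to reach the small regime after a waiting time.
McCoy and Wheeler \cite[Theorem 1.4]{MW} recently proved the gradient inequality
for all curves of a given turning number $\omega\ne0$, by combining the Fourier
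argument for small energy with a weaker inequality for large energy. Their work
also covers higher order energies (see also \cite{ZM}) and rough initial data
with small oscillation of curvature, which we do not consider. The constants
produced by both proofs depend on $\omega$.

Our argument involves no linearisation, and does not distinguish between small
and large energy. After fixing notation in Section \ref{Sflow}, we start in
Section \ref{Srigid} from an observation of \cite{AMWW}: the velocity $\SK\nu$
is the arclength derivative of an explicit vector field $F$. There $F$ is
paired with the unit tangent $\tau$, which gives $E\le CL^{3/2}\vn{\SK}_2$. The
new step is to pair it also with $(k-\kav)\tau$, where $\kav$ is the average of
$k$. A few lines then give the gradient inequality for every closed curve,
together with a companion estimate for the derivative of length. In Section
\ref{Slength} the latter becomes
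\[
	\Big|\frac{d}{dt}L^{-3}\Big| \le -\frac12\frac{d}{dt}E\,,
\]
and one integration bounds the length from below for all initial data, and from
above for small data.

The remaining work, in Sections \ref{Sglobal} and \ref{Sconv}, follows the
energy method of Dziuk, Kuwert and Sch\"atzle \cite{DKS}, as does \cite{AMWW}.
We arrange it so that one elementary estimate gives both global existence and
exponential convergence, without Gagliardo--Nirenberg inequalities or passage
to subsequences. Apart from calculus, we rely only on Wirtinger's inequality
and on local existence for quasilinear parabolic equations.

The result is \cite[Theorem 1.1]{AMWW}, with the explicit value
$\varepsilon_2=2$ for the constant appearing there.\footnote{Numbered
references to \cite{AMWW} follow the arXiv version. We have not optimised any
constant.}

\begin{thm}
\label{TMmain}
Let $\gamma_0:\Sp\rightarrow\R^2$ be a smooth immersion with turning number
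$\omega$, and let $\gamma:\Sp\times[0,T)\rightarrow\R^2$ be the maximal solution
of \eqref{EQflow} starting from $\gamma_0$.
\begin{enumerate}
\item[(a)] The solution is global: $T=\infty$.
\item[(b)] If $\sup_tL(t)<\infty$, then $\omega\ne0$ and $\gamma(\cdot,t)$
converges, exponentially fast in every $C^m$-norm, to a parametrisation of a
round $\omega$-circle.
\item[(c)] If $(L^3E)[\gamma_0]<2$, then $\sup_tL(t)<\infty$, so the conclusion
of (b) holds.
\end{enumerate}
\end{thm}

\section{The ideal curve flow}
\label{Sflow}

Let $u$ be the coordinate on $\Sp=\R/\Z$, so that
$\partial_s=|\gamma_u|^{-1}\partial_u$. We write $\tau=\gamma_s$, let $\nu$ be
the anticlockwise rotation of $\tau$ through a right angle, and put
$k_{s^j}=\partial_s^jk$. The Frenet equations are $\tau_s=k\nu$ and
$\nu_s=-k\tau$. Norms $\vn{f}_p$ and averages $\overline f$ are taken with
respect to $ds$. In particular $\kav=2\pi\omega/L$, where the integer $\omega$
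is the turning number. An \emph{$\omega$-circle} is a closed immersed curve of
constant curvature and turning number $\omega$, that is, a round circle
traversed $|\omega|\ge1$ times.

A smooth function $f$ on a closed curve satisfies
\begin{equation}
\label{EQwirt}
	\vn{f-\overline f}_2\le\frac{L}{2\pi}\vn{f_s}_2\,,\qquad
	\vn{f-\overline f}_\infty\le\frac{\sqrt L}{2}\vn{f_s}_2\,.
\end{equation}
The first is Wirtinger's inequality, which holds also for vector-valued $f$.
The second follows from $\max f-\min f\le\frac12\int_\gamma|f_s|\,ds$.

If a family of curves moves by $\partial_t\gamma=V\nu$, then
$\partial_t\gamma_u=|\gamma_u|(V_s\nu-kV\tau)$. Hence $\partial_t\tau=V_s\nu$
and
\begin{equation}
\label{EQevol}
	\partial_t\log|\gamma_u|=-kV\,,\qquad
	[\partial_t,\partial_s]=kV\partial_s\,,\qquad
	\partial_tk=V_{ss}+k^2V\,.
\end{equation}
It follows that
\[
	E'=\int_\gamma\Big[k_s(V_{ss}+k^2V)_s+\frac12kk_s^2V\Big]\,ds
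	  =-\int_\gamma\SK V\,ds\,.
\]
Along \eqref{EQflow} we therefore have
\begin{equation}
\label{EQEL}
	E'=-\vn{\SK}_2^2\,,\qquad L'=-\int_\gamma k\SK\,ds\,,
\end{equation}
while $\omega$ is constant by continuity.

The statement of Theorem \ref{TMmain} presupposes the following standard fact.

\begin{thm}
\label{TMlocal}
Every smooth immersion $\gamma_0:\Sp\rightarrow\R^2$ is the initial value of a
unique maximal smooth family of immersions
$\gamma:\Sp\times[0,T)\rightarrow\R^2$, $0<T\le\infty$, solving \eqref{EQflow}.
\end{thm}

Indeed, for normal graphs $\gamma_0+h\nu_0$ with $h$ small, having normal speed
$\SK$ is an equation $h_t=ah_{u^6}+b$, where
$a=|\partial_u(\gamma_0+h\nu_0)|^{-6}>0$ and $b$ are smooth functions of
$(u,h,\dots,h_{u^5})$. By the main theorem of \cite{MM}, such an equation with
smooth initial data has a unique smooth solution for a short time. The
tangential velocity is then removed by solving an ordinary differential
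equation on $\Sp$.

\section{Quantitative rigidity for closed curves}
\label{Srigid}

The following proposition concerns a single curve, and is the heart of the
proof.

\begin{prop}
\label{PRkey}
Every smooth closed immersed planar curve satisfies
\begin{equation}
\label{EQkey}
	E\le L^6\vn{\SK}_2^2
	\qquad\text{and}\qquad
	\bigg|\int_\gamma k\SK\,ds\bigg|\le\frac16L^4\vn{\SK}_2^2\,.
\end{equation}
\end{prop}

\begin{proof}
Both inequalities are invariant under scaling, and both are trivial if $k$ is
constant. So we assume that $L=2\pi$ and $\vn{k_s}_2>0$. Set
\[
	N=kk_{ss}-\frac12k_s^2\,,\qquad F=N\tau+k_{s^3}\nu\,.
\]
Since $N_s=kk_{s^3}$ and $\SK=k_{s^4}+kN$, the Frenet equations give
$F_s=\SK\nu$. Integration by parts gives
\begin{equation}
\label{EQmoments}
	\int_\gamma N\,ds=-\frac32\int_\gamma k_s^2\,ds\,,\qquad
	\int_\gamma\SK\,ds=\int_\gamma kN\,ds=-\frac52\int_\gamma kk_s^2\,ds\,.
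\end{equation}
If $f$ is any function with $\int_\gamma f\tau\,ds=0$, then Wirtinger's
inequality for $F$ yields
\begin{equation}
\label{EQtest}
	\bigg|\int_\gamma fN\,ds\bigg|
	=\bigg|\int_\gamma\IP{F-\overline F}{f\tau}\,ds\bigg|
	\le\vn{f}_2\vn{\SK}_2\,.
\end{equation}
As $\tau=\gamma_s$ and $k\tau=-\nu_s$, we may take $f=1$ and $f=k-\kav$.

With $f=1$ we get $\frac32\vn{k_s}_2^2\le\sqrt{2\pi}\,\vn{\SK}_2$, and so by
\eqref{EQwirt}
\begin{equation}
\label{EQosc}
	\vn{k-\kav}_\infty\vn{k_s}_2
	\le\frac{\sqrt{2\pi}}2\vn{k_s}_2^2
	\le\frac{2\pi}3\vn{\SK}_2\,.
\end{equation}
With $f=k-\kav$ we have $\vn{f}_2\le\vn{k_s}_2$ and, by \eqref{EQmoments},
\[
	-\int_\gamma fN\,ds=\kav\,\vn{k_s}_2^2+\frac52\int_\gamma(k-\kav)k_s^2\,ds\,.
\]
Inserting this in \eqref{EQtest} and dividing by $\vn{k_s}_2$, we find
\begin{equation}
\label{EQmean}
	|\kav|\,\vn{k_s}_2\le\vn{\SK}_2+\frac52\vn{k-\kav}_\infty\vn{k_s}_2\,.
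\end{equation}
Together, \eqref{EQosc} and \eqref{EQmean} give
\begin{equation}
\label{EQnine}
	\vn{k}_\infty\vn{k_s}_2\le\Big(1+\frac{7\pi}3\Big)\vn{\SK}_2\le9\vn{\SK}_2\,.
\end{equation}

Wirtinger's inequality for $\tau$ reads $\vn{\tau}_2\le\vn{k\nu}_2$, so
$\vn{k}_\infty\ge1$. Thus $\vn{k_s}_2\le9\vn{\SK}_2$, which implies the first
inequality in \eqref{EQkey}. For the second, split $k=(k-\kav)+\kav$ and use
\eqref{EQmoments} and \eqref{EQnine}:
\[
	\bigg|\int_\gamma k\SK\,ds\bigg|
	\le\vn{k_s}_2\vn{\SK}_2+\frac52\vn{k}_\infty^2\vn{k_s}_2^2
	\le\Big(9+\frac52\cdot81\Big)\vn{\SK}_2^2\,.
\]
The last constant is less than $6^3$, and hence less than $(2\pi)^4/6$.
\end{proof}

\begin{rmk}
In particular $\SK=0$ forces $E=0$, which recovers the classification of
equilibria in \cite{AMWW}. Geometrically, \eqref{EQtest} estimates the first
variation of $E$ along a vector field with derivative $f\tau$. The choice $f=1$
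is dilation, and $f=k$ is motion through parallel curves. On a circle these two
motions agree up to a factor $\kav$ and a translation. This is why the
combination $k-\kav$ gains the extra factor $\vn{k_s}_2$.
\end{rmk}

\section{Control of length}
\label{Slength}

From now on $\gamma:\Sp\times[0,T)\rightarrow\R^2$ is a maximal solution of
\eqref{EQflow}, with initial length $L_0$ and initial energy $E_0$. By
\eqref{EQEL} the energy does not increase, so \eqref{EQwirt} gives
\begin{equation}
\label{EQksup}
	\vn{k}_\infty\le\frac{2\pi|\omega|}{L}+\sqrt{LE_0}\,.
\end{equation}

\begin{prop}
\label{PRlength}
For all $t\in[0,T)$,
\begin{equation}
\label{EQlength}
	\big|L(t)^{-3}-L_0^{-3}\big|\le\frac12E_0\,.
\end{equation}
Moreover, $L$ is bounded away from zero on $[0,T)$, and it is bounded above if
either $L_0^3E_0<2$ or $T<\infty$.
\end{prop}

\begin{proof}
By \eqref{EQEL} and Proposition \ref{PRkey},
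\[
	\big|(L^{-3})'\big|=3L^{-4}\bigg|\int_\gamma k\SK\,ds\bigg|
	\le\frac12\vn{\SK}_2^2=-\frac12E'\,.
\]
Integration gives \eqref{EQlength}. This bounds $L$ away from zero, and it
bounds $L$ from above when $L_0^{-3}>\frac12E_0$.

For $T<\infty$ we argue as in \cite[Lemma 6.3]{AMWW}. By \eqref{EQksup} and the
lower bound on $L$,
\[
	(\log L)'\le L^{-\frac12}\vn{k}_\infty\vn{\SK}_2\le C\vn{\SK}_2\,,
\]
and $\int_0^T\vn{\SK}_2\,dt\le\sqrt{TE_0}$ by \eqref{EQEL} and the
Cauchy--Schwarz inequality.
\end{proof}

\section{Global existence}
\label{Sglobal}

We show that a solution of bounded length has a smooth limit as
$t\rightarrow T$, whether $T$ is finite or not. Constants $C$ may depend on
$\gamma_0$, on the bound for length and on the number of derivatives being
estimated, but not on $t$.

\begin{lem}
\label{LMdecay}
Suppose that $L\le\Lambda$ on $[0,T)$, and set $c=\Lambda^{-6}$. Then
$\vn{k}_\infty\le C$, and $\vn{k_{s^l}}_\infty\le Ce^{-ct/2}$ for each $l\ge1$.
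\end{lem}

\begin{proof}
The bound on $k$ follows from \eqref{EQksup} and Proposition \ref{PRlength}.
Proposition \ref{PRkey} gives $E'\le-cE$, so $E\le E_0e^{-ct}$.

Write $P^m$ for any linear combination of monomials
\begin{equation}
\label{EQmono}
	k^p\,k_{s^{j_1}}\cdots k_{s^{j_r}}\,,\qquad
	p\ge0\,,\quad r\ge1\,,\quad j_1\ge\dots\ge j_r\ge1\,,
\end{equation}
with $\sum j_i\le m$. Since $\SK=k_{s^4}+P^2$, induction using \eqref{EQevol}
shows that $\partial_tk_{s^l}=k_{s^{l+6}}+P^{l+4}$ for all $l\ge0$. Fix $l\ge1$
and put $X_j=\vn{k_{s^j}}_2$. As $\partial_t\,ds=P^4\,ds$, we obtain
\begin{equation}
\label{EQenergy}
	(X_l^2)'+2X_{l+3}^2=\int_\gamma k_{s^l}P^{l+4}\,ds\,.
\end{equation}
The integrand is a combination of monomials \eqref{EQmono} with $r\ge2$ and
$\sum j_i\le2l+4$; in particular $j_i\le l+2$ for $i\ge2$. We may also assume
that $j_1\le l+3$, after one integration by parts in the terms
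$k^pk_{s^{l+4}}k_{s^l}$.

Integration by parts gives $X_j^2\le X_{j-1}X_{j+1}$, so the sequence $X_j$ is
log-convex and
\[
	X_j\le X_1^{1-\frac{j-1}{l+2}}X_{l+3}^{\frac{j-1}{l+2}}
	\qquad\text{for }1\le j\le l+3\,.
\]
In each monomial we estimate the first two differentiated factors in $L^2$, and
the others by $\vn{k_{s^j}}_\infty\le CX_{j+1}$, which holds by \eqref{EQwirt}.
The integral of the monomial is then bounded in absolute value by
\[
	CX_{j_1}X_{j_2}\prod_{i\ge3}X_{j_i+1}\le CX_1^{r-\theta}X_{l+3}^{\theta}\,,
	\qquad\text{where}\quad
	\theta=\frac{(\sum j_i)-2}{l+2}\le\frac{2l+2}{l+2}<2\,.
\]
Since $X_1^2=2E$ is bounded and $r\ge2$, this is at most
$CX_1^{2-\theta}X_{l+3}^\theta\le\delta X_{l+3}^2+C_\delta E$ for any
$\delta>0$, by Young's inequality. With $\delta$ small, \eqref{EQenergy} becomes
\[
	(X_l^2)'+X_{l+3}^2\le CE\le Ce^{-ct}\,.
\]
Wirtinger's inequality gives $X_{l+3}^2\ge(2\pi/\Lambda)^6X_l^2\ge2cX_l^2$.
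Hence $(e^{2ct}X_l^2)'\le Ce^{ct}$, and $X_l^2\le Ce^{-ct}$. This holds for
every $l\ge1$, so $\vn{k_{s^l}}_\infty\le CX_{l+1}\le Ce^{-ct/2}$.
\end{proof}

Next we pass from arclength to the fixed parameter $u$.

\begin{lem}
\label{LMlimit}
Under the hypothesis of Lemma \ref{LMdecay} there is a smooth immersion
$\gamma_T:\Sp\rightarrow\R^2$ such that, for each $m\ge0$,
\[
	\vn{\gamma(\cdot,t)-\gamma_T}_{C^m(\Sp)}\le C\int_t^Te^{-ct'/2}\,dt'\,.
\]
\end{lem}

\begin{proof}
Every term of $\SK$ contains a derivative of $k$. By Lemma \ref{LMdecay} and the
Frenet equations, $k\SK$, $\SK\nu$ and each of their arclength derivatives are
therefore bounded by $Ce^{-ct/2}$.

Let $w=\log|\gamma_u|$. Integrating $\partial_tw=-k\SK$ shows that $w$ is
bounded. As $\partial_u=e^w\partial_s$, for $m\ge1$ the operator $\partial_u^m$
is a combination of $\partial_s,\dots,\partial_s^m$ whose coefficients are
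polynomials in $e^w,\partial_uw,\dots,\partial_u^{m-1}w$. If these functions are
bounded, then
\[
	|\partial_t\partial_u^mw|=|\partial_u^m(k\SK)|\le Ce^{-ct/2}\,,
\]
and so $\partial_u^mw$ is bounded too. By induction every $u$-derivative of $w$
is bounded, and consequently
\[
	|\partial_t\partial_u^m\gamma|=|\partial_u^m(\SK\nu)|\le Ce^{-ct/2}
	\qquad\text{for each }m\ge0\,.
\]
Integrating in time gives the limit $\gamma_T$ and the estimate. The limit is an
immersion because $|\gamma_u|=e^w$ is bounded away from zero.
\end{proof}

\begin{proof}[Proof of Theorem \ref{TMmain}(a)]
Suppose that $T<\infty$. The length is bounded by Proposition \ref{PRlength}, so
by Lemma \ref{LMlimit} the curves converge smoothly to an immersion $\gamma_T$ as
$t\rightarrow T$. Continue the flow from $\gamma_T$ using Theorem \ref{TMlocal}.
All $u$-derivatives of the extended family are continuous across $t=T$, and
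\eqref{EQflow} expresses all other derivatives in terms of them. The extension
is therefore a smooth solution, which is impossible as $T$ is maximal.
\end{proof}

\section{Convergence to \texorpdfstring{$\omega$}{omega}-circles}
\label{Sconv}

It remains only to identify the limit.

\begin{proof}[Proof of Theorem \ref{TMmain}(b) and (c)]
Suppose that the length is bounded. By Lemma \ref{LMlimit} with $T=\infty$, there
is a smooth immersion $\gamma_\infty$ with
\[
	\vn{\gamma(\cdot,t)-\gamma_\infty}_{C^m(\Sp)}\le C_me^{-ct/2}
	\qquad\text{for each }m\ge0\,.
\]
The limit has turning number $\omega$, and its curvature is constant by Lemma
\ref{LMdecay}. This constant is not zero, since the curve is closed. Hence
$\omega\ne0$ and $\gamma_\infty$ is an $\omega$-circle, which proves (b). The
bound on length asserted in (c) is part of Proposition \ref{PRlength}.
\end{proof}

\begin{rmk}
It is asked in \cite{AMWW} how the radius $R$ of the limit can be determined
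from the initial curve. Letting $t\rightarrow\infty$ in \eqref{EQlength} gives
an explicit estimate, valid for every solution of bounded length:
\[
	\big|(2\pi|\omega|R)^{-3}-L_0^{-3}\big|\le\frac12E_0\,.
\]
\end{rmk}

\end{document}
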